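\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\varepsilon}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\End}{End}

\title[Hyperelliptic Continued Fractions]{Hyperelliptic Continued Fractions
and the Pell Equation modulo a Prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract}. Let $D(t)$ be a non-square complex polynomial of
even degree. The continued fraction of $\sqrt{D(t)}$ is seldom periodic, but
Zannier proved that the degrees of its partial quotients are always eventually
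periodic. His proof rests on generalized Jacobians and on a Skolem--Mahler--Lech
theorem for algebraic groups.

We give a short proof which uses no algebraic geometry and in which multiple
roots of $D$ play no role. A solution of the Pell equation modulo a prime $p$
turns the question, along each of finitely many arithmetic progressions, into
the vanishing of one determinant of fixed size, and this determinant is
$p$-adically analytic. The argument also gives an explicit period, and it
applies to every quadratic Laurent series in characteristic zero.

\section{Introduction}

The subject of this note is the sequence of degrees of the partial quotients
of the square root of a polynomial. We first fix the few facts on continued
fractions that will be needed.

\subsection{\tt Continued fractions of Laurent series}
For a formal series $h=\sum_{i\in\Z}c_it^i$ we write
\[
\deg h=\sup\{i: c_i\ne0\},\qquad \fl h=\sum_{i\ge0}c_it^i,
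\]
with $\deg 0=-\infty$. Let $\kappa$ be a field and let
$\alpha\in\kappa((t^{-1}))\setminus\kappa(t)$. The rules $\alpha_0=\alpha$,
$a_k=\fl{\alpha_k}$, $\alpha_{k+1}=1/(\alpha_k-a_k)$ produce the continued
fraction $\alpha=[a_0,a_1,\ldots]$, with {\it partial quotients}
$a_k\in\kappa[t]$. Write the {\it convergent} $[a_0,\ldots,a_k]$ as $P_k/Q_k$
with coprime polynomials, and put $n_k=\deg Q_k$. The basic formulae of the
theory (see e.g.\ \cite{PT}) are
\begin{equation}\label{E.cf}
n_0=0,\qquad n_{k+1}-n_k=\deg a_{k+1}\ge1,\qquad
\deg(P_k-Q_k\alpha)=-n_{k+1}.
\end{equation}
We call $n\in\N=\{0,1,\ldots\}$ a {\it gap} of $\alpha$ if it is not one of
the $n_k$. Thus the set of gaps carries the same information as the sequence
$(\deg a_k)_{k\ge1}$.

\subsection{\tt Abel, Chebyshev and Zannier}
Let $\alpha=\sqrt D$, for a non-square polynomial $D$ of even degree. It goes
back to Abel \cite{Ab} and Chebyshev that the continued fraction is eventually
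periodic exactly when the Pell equation $A^2-DB^2=1$ has a polynomial solution
with $B\neq0$. Over a finite field of odd characteristic there is always such
a solution (Artin \cite{Ar}); over $\C$ there is usually none. Zannier found
that a part of Lagrange's theorem holds nonetheless.

\begin{thm}[Zannier {\cite[Theorem 1.1]{Z}}]\label{T.main}
Let $D\in\C[t]$ have even degree and not be a square, and let
$\sqrt D=[a_0,a_1,\ldots]$. Then the sequence $(\deg a_k)$ is eventually
periodic.
\end{thm}

The proof in \cite{Z} attaches to each convergent a divisor relation in a
quotient of a generalized Jacobian. It then proves a Skolem--Mahler--Lech
theorem for algebraic groups, by means of $p$-adic Lie groups, and returns to
the convergents through a descending induction carried out for all the square
factors of $D$ at once. This geometric approach, the only one we know of in the
literature, is also the subject of the lecture notes \cite{CJKV}; it is worked
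out in detail for genus zero by Ballini and Veneziano \cite{BV}.

\subsection{\tt Results}
Our purpose is an elementary proof of Theorem \ref{T.main}, for arbitrary $D$,
squarefree or not.\footnote{We do not treat the other theorems of \cite{Z},
such as those on heights and on the poles of the convergents.}
It will follow from a statement which also names a period. A bar denotes
reduction modulo $p$.

\begin{thm}\label{T.p}
Let $p$ be an odd prime and let $D\in\Z_p[t]$ be monic of even degree, with
$\bar D$ not a square. Suppose that $\bar A,\bar B\in\F_p[t]$ satisfy
\[
\bar A^2-\bar D\bar B^2\in\F_p^*,\qquad N:=\deg\bar A>0 .
\]
Then, for each $r\in\N$, either all or only finitely many of the integers
$r+mN$, $m\in\N$, are gaps of $\sqrt D$.
\end{thm}

A footnote in \cite{Z} suggests that the methods of that paper should extend
to the other elements of $\C(t,\sqrt D)$. With the present proof this
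extension takes a few lines.

\begin{thm}\label{T.quad}
Let $\kappa$ be a field of characteristic zero and let
$\alpha\in\kappa((t^{-1}))$ have degree $2$ over $\kappa(t)$. Then the degrees
of the partial quotients of $\alpha$ are eventually periodic.
\end{thm}

\subsection{\tt Method and plan of the paper}
An integer $n$ is a gap when a certain approximation problem of order $n$ has
a nonzero solution. Multiplication by a solution of the Pell equation of degree
$N$, if there were one, would identify the problems of orders $r+mN$ and $r$.
We use a solution modulo $p$ instead. Up to a constant its norm is a polynomial
$\nu\equiv1\pmod p$, which becomes invertible after $p$-adic completion. The
problem of order $r+mN$ then turns into the problem of order $r$, twisted by
the factor $\nu^{-m}$, and this factor is analytic in $m$.

Interpolating $p$-adically along progressions is Skolem's method, which also
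underlies \cite[\S3]{Z}. Letting $p$-adic Laurent series act by multiplication
followed by truncation is in the spirit of Anderson's $p$-adic soliton theory
\cite{An} (see also \cite{KY}), which was devised to study torsion points on
theta divisors. We use no result from these papers. Apart from \eqref{E.cf} we
quote only the two standard tools of Skolem's method; the first goes back in
essence to Lech \cite{L}.

\medskip
\noindent{\bf Cassels' embedding theorem} (\cite{Ca}, \cite[Ch.~5]{Ca2}).
{\it Let $\kappa$ be a finitely generated extension of $\Q$ and let
$S\subset\kappa^*$ be finite. For infinitely many primes $p$ there is an
embedding $\kappa\to\Q_p$ sending $S$ into $\Z_p^*$.}

\medskip
\noindent{\bf Strassmann's theorem} (\cite[Ch.~4]{Ca2}).
{\it A nonzero power series over $\Z_p$ whose coefficients tend to $0$ has
only finitely many zeros in $\Z_p$.}

\medskip
In \S\ref{S.cf} we recall, with proofs, two classical lemmas on convergents.
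In \S\ref{S.p} we set up the $p$-adic rings and invert an operator by a
geometric series. The theorems are proved in \S\ref{S.proof}, which ends with
some remarks and an example.

\section{Convergents, gaps and the Pell equation}\label{S.cf}

\subsection{\tt A criterion for gaps}
The following is the usual test for normality of Pad\'e approximants.

\begin{lem}\label{L.gap}
Let $\alpha\in\kappa((t^{-1}))\setminus\kappa(t)$. An integer $n\ge0$ is a gap
of $\alpha$ if and only if there are $P,Q\in\kappa[t]$, not both zero, with
$\deg(P-Q\alpha)<-n$ and $\deg Q<n$.
\end{lem}

\begin{proof}
If $n_k<n<n_{k+1}$, take $(P,Q)=(P_k,Q_k)$. If instead $n=n_k$ and $(P,Q)$
satisfies the two inequalities, then the polynomial
\[
PQ_k-QP_k=Q_k(P-Q\alpha)-Q(P_k-Q_k\alpha)
\]
has negative degree, so it vanishes. Hence $Q_k$ divides $Q$, which forces
$Q=0$ and then $P=0$.
\end{proof}

\subsection{\tt The Pell equation over a finite field}
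Artin's result is proved by the same pigeonhole argument as for integers.

\begin{lem}\label{L.pell}
Let $p$ be odd and let $D\in\F_p[t]$ be monic of degree $2d$ and not a square.
Then $A^2-DB^2=1$ for some $A,B\in\F_p[t]$ with $\deg A>0$.
\end{lem}

\begin{proof}
Let $P_k/Q_k$ be the convergents to $y=\sqrt D\in\F_p((t^{-1}))$. By
\eqref{E.cf} we have $\deg(P_k+Q_ky)=n_k+d$, so the nonzero polynomial
$R_k=P_k^2-DQ_k^2$ has degree $n_k+d-n_{k+1}<d$. Hence there are $j<k$ with
$R_j=R_k=:R$ and $(P_j,Q_j)\equiv(P_k,Q_k)\pmod R$. These congruences show that
\[
\frac{P_k+Q_ky}{P_j+Q_jy}
=\frac{P_kP_j-DQ_kQ_j}{R}+\frac{Q_kP_j-P_kQ_j}{R}\,y
\]
has the form $A+By$ with polynomials $A,B$. Its norm is $R_k/R_j=1$ and its
degree is $n_k-n_j>0$. So $A-By$ has negative degree, and $\deg A>0$.
\end{proof}

\section{A $p$-adic interpolation lemma}\label{S.p}

Let $p$ be an odd prime. The $p$-adic completions of $\Z_p((t^{-1}))$ and of
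$\Z_p[t]$ are the rings
\[
E=\Big\{\sum_{i\in\Z}c_it^i:\ c_i\in\Z_p,\ c_i\to0\text{ as }i\to+\infty\Big\},
\qquad T=\{h\in E: h=\fl h\}.
\]
An element of $E$ may have degree $+\infty$; the elements of $T$ of degree
$<+\infty$ are the polynomials. Every element of $1+pT$ is a unit of $T$. If
$u\in\Z_p((t^{-1}))$ has leading coefficient in $\Z_p^*$, then $u$ is
invertible in $\Z_p((t^{-1}))$ and
\begin{equation}\label{E.deg}
\deg(uh)=\deg u+\deg h\qquad\text{for all }h\in E.
\end{equation}
Indeed, the inequality $\le$ is clear, and it may be applied to $u^{-1}$ as
well.

Since $T$ is torsion-free and $p$-adically complete, so is the ring $\End(T)$
of its $\Z_p$-linear endomorphisms. Call a function of $m\in\N$, with values in
$\Z_p$ or in $\End(T)$, {\it analytic} if it has the form
$\sum_{k\ge0}C_km^k$, with coefficients $C_k$ in that ring which tend
$p$-adically to $0$. Sums and products of analytic functions are analytic.

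\begin{lem}\label{L.inv}
Let $\nu\in1+pT$ and let $\phi:T\to E$ be a $\Z_p$-linear map with
$\fl{\phi(Q)}=Q$ for all $Q$. Then for each $m\in\N$ the map
\[
L_m:T\to T,\qquad L_m(Q)=\fl{\nu^{-m}\phi(Q)},
\]
is bijective, and $L_m^{-1}$ is an analytic function of $m$.
\end{lem}

\begin{proof}
Put $\lambda=-\log\nu\in pT$, so that $\nu^{-m}=\sum_{k\ge0}m^k\lambda^k/k!$.
As $p$ is odd, we have $\mathrm{ord}_p(k!)\le(k-1)/2$ for $k\ge1$. Hence the
maps $M_k:Q\mapsto\fl{(\lambda^k/k!)\,\phi(Q)}$, $k\ge1$, lie in $p\End(T)$ and
tend to $0$, and
\[
L_m=1+M(m),\qquad\text{where }M(x)=\sum_{k\ge1}M_kx^k .
\]
The power series in a central variable $x$ whose coefficients lie in $\End(T)$
and tend to $0$ form a $p$-adically complete ring, in which $p$ divides $M(x)$.
So $1+M(x)$ has the inverse $\sum_{j\ge0}(-M(x))^j$ in this ring, and it
remains to put $x=m$.
\end{proof}

\section{Proofs of the theorems}\label{S.proof}

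\subsection{\tt Proof of Theorem \ref{T.p}}\label{SS.p}
Let $\deg D=2d$. By the binomial series, $y=\sqrt D=t^d+\cdots$ lies in
$\Z_p((t^{-1}))$. The two series $\bar A\pm\bar B\bar y$ have opposite degrees,
and their sum has degree $N$. So, after a change of sign of $\bar B$ if
necessary, $\deg(\bar A\pm\bar B\bar y)=\pm N$; in particular
$\deg\bar B=N-d$. Lift $\bar A,\bar B$ to $A,B\in\Z_p[t]$ of the same degrees,
and put $\eps=A+By$, $\eps'=A-By$. Then $\eps$ has degree $N$ and leading
coefficient in $\Z_p^*$, and
\[
\eps\eps'=A^2-DB^2=c\nu,\qquad c\in\Z_p^*,\quad \nu\in1+p\Z_p[t].
\]

\medskip
\noindent{\tt Step 1: two linear forms}. For $v=(P,Q)\in T^2$ define elements
of $E$ by
\begin{equation}\label{E.fg}
f(v)=P-Qy,\qquad g(v)=\frac{P+Qy}{2y}=Q+\frac{f(v)}{2y}.
\end{equation}
Note that
\begin{equation}\label{E.floor}
\deg f(v)<0\iff P=\fl{Qy},\qquad\text{and in this case}\quad\fl{g(v)}=Q .
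\end{equation}
It follows that $n\in\N$ is a gap if and only if some nonzero $v\in T^2$
satisfies
\begin{equation}\label{E.n}
\deg f(v)<-n,\qquad \deg g(v)<n .
\end{equation}
Indeed, given the first inequality, the second one means $\deg Q<n$, by
\eqref{E.floor}; and then $Q$ and $P=\fl{Qy}$ are polynomials. So this is Lemma
\ref{L.gap} over $\Q_p$, with denominators cleared.

\medskip
\noindent{\tt Step 2: from $r+mN$ to $r$}. The map
$\sigma(P,Q)=(AP-BDQ,\ AQ-BP)$ has determinant $c\nu$, a unit of $T$, so it is
an automorphism of $T^2$. It satisfies
\begin{equation}\label{E.sigma}
f(\sigma v)=\eps f(v),\qquad g(\sigma v)=\eps'g(v)=c\nu\eps^{-1}g(v).
\end{equation}
For $w=\sigma^mv$ we therefore get from \eqref{E.deg}
\[
\deg f(w)=\deg f(v)+mN,\qquad \deg\big(\nu^{-m}g(w)\big)=\deg g(v)-mN .
\]
By \eqref{E.n}, then, $r+mN$ is a gap if and only if some nonzero $w\in T^2$
satisfies
\begin{equation}\label{E.r}
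\deg f(w)<-r,\qquad \deg\big(\nu^{-m}g(w)\big)<r .
\end{equation}

\medskip
\noindent{\tt Step 3: a determinant of size $r$}. By \eqref{E.floor}, Lemma
\ref{L.inv} applies to $\phi(Q)=g(\fl{Qy},Q)$. Write $w=(P,Q)$. The first
inequality in \eqref{E.r} says that $P=\fl{Qy}$ and that the coefficients of
$t^{-1},\ldots,t^{-r}$ in $Qy$ vanish. The second one then says that
$\deg L_m(Q)<r$, that is, that $Q$ is a $\Z_p$-linear combination of the $r$
independent elements $L_m^{-1}(1),\ldots,L_m^{-1}(t^{r-1})$. We are left with
$r$ homogeneous linear equations in $r$ unknowns. Hence $r+mN$ is a gap if and
only if
\[
F_r(m):=\det\Big(\text{coefficient of $t^{-i}$ in }
y\cdot L_m^{-1}(t^{j-1})\Big)_{1\le i,j\le r}
\]
vanishes (where $F_0=1$). By Lemma \ref{L.inv} the entries are analytic in $m$,
hence so is $F_r$. By Strassmann's theorem, $F_r(m)$ vanishes for all $m\in\N$
or for only finitely many. \qed

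\subsection{\tt Proof of Theorem \ref{T.main}}\label{SS.main}
Multiplying a series by a nonzero constant does not change its gaps (Lemma
\ref{L.gap}), so we may take $D$ monic. Then $y=\sqrt D$ has its coefficients
in the field $\kappa$ generated over $\Q$ by those of $D$. Since $y$ is not a
polynomial, some negative power of $t$ has a coefficient $\gamma\ne0$ in $y$.

By Cassels' theorem we may embed $\kappa$ in some $\Q_p$, with $p$ odd, so that
$\gamma$ and the nonzero coefficients of $D$ become units. The continued
fraction algorithm commutes with field embeddings, so the gaps are unchanged.
Now $D\in\Z_p[t]$, and $\bar D$ is not a square, because $\bar y$ is not a
polynomial. Lemma \ref{L.pell} provides $\bar A,\bar B$ and $N$ as in Theorem
\ref{T.p}.

Apply that theorem for $r=0,\ldots,N-1$. We find that, up to a finite set,
$\{n_0,n_1,\ldots\}$ is the union of a certain number $s\ge1$ of residue
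classes modulo $N$ in $\N$. Thus $n_{k+s}=n_k+N$ for all large $k$, and
\eqref{E.cf} gives $\deg a_{k+s}=\deg a_k$ for all large $k$. \qed

\subsection{\tt Proof of Theorem \ref{T.quad}}
Let a dash denote conjugation over $\kappa(t)$. We have
$\deg(\alpha_k-\alpha_k')\ge0$ for some $k$. For otherwise
$\fl{\alpha_k'}=a_k$ for every $k$; since $\alpha_{k+1}'=1/(\alpha_k'-a_k)$,
the distinct series $\alpha,\alpha'$ would have the same continued fraction.
Replacing $\alpha$ by $\alpha_k$, we may assume that
$\deg(\alpha-\alpha')\ge0$.

Write $U\alpha^2-2V\alpha+W=0$ with $U,V,W\in\kappa[t]$, $U\neq0$, scaled so
that $y=U\alpha-V$ has leading coefficient $1$. Then $D=y^2=V^2-UW$ is a monic
non-square polynomial of even degree. As in \S\ref{SS.main}, embed the field
generated by the coefficients of $U,V,W$ in some $\Q_p$, with $p$ odd, so that
the nonzero ones become units and $\bar D$ is not a square. Then
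$\alpha=(V+y)/U$ and $\alpha'=(V-y)/U$ lie in $\Z_p((t^{-1}))$, and
$\alpha-\alpha'=2y/U$ has leading coefficient in $\Z_p^*$.

Using Lemma \ref{L.pell}, choose $A,B,\eps,\eps',c,\nu$ as in \S\ref{SS.p}. For
$v=(P,Q)\in T^2$ put now
\begin{gather*}
f(v)=P-Q\alpha,\qquad
g(v)=\frac{P-Q\alpha'}{\alpha-\alpha'}=Q+\frac{f(v)}{\alpha-\alpha'},\\
\sigma(P,Q)=\big((A-BV)P+BWQ,\ (A+BV)Q-BUP\big).
\end{gather*}
As $\deg(\alpha-\alpha')\ge0$, \eqref{E.floor} holds with $\alpha$ in place of
$y$. The determinant of $\sigma$ is again $A^2-DB^2$, and \eqref{E.sigma}
follows from the relations $y=U\alpha-V$, $y\alpha=V\alpha-W$ and their
conjugates. Steps 1--3 use nothing else, so they apply with $\alpha$ in place
of $y$, and we conclude as in \S\ref{SS.main}. \qed

\subsection{\tt Remarks and an example}
Nothing below is needed for the proofs.

\medskip
\noindent{\tt The link with Jacobians}. Suppose that $\bar D$ is squarefree,
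and let $\delta$ be the class of the difference of the two points at infinity
of $u^2=D(t)$. The hypothesis of Theorem \ref{T.p} then says that $N\delta$
reduces to zero modulo $p$, and multiplication by $\nu^{-m}$ takes the place of
translation by $mN\delta$ in \cite{Z}. Multiplication of series makes sense
whatever the singularities of the curve, and Lemma \ref{L.gap} asks for no
coprimality. This is why square factors of $D$ need no separate treatment.

\medskip
\noindent{\tt Period and pre-period}. By \S\ref{SS.main}, the degrees have an
eventual period $s\le N$, over which they add up to $N$. Any odd prime as in
Theorem \ref{T.p} may be used, even one dividing the discriminant of $D$. Like
the proof in \cite{Z}, ours gives no bound for the pre-period, because
Strassmann's theorem does not bound the size of the integer zeros of $F_r$.

\begin{small}
\begin{example}
Two primes may be compared, as in the familiar test for a point to have
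infinite order. Let $D\in\Z[t]$ be any monic polynomial of degree $2d>0$ with
\[
D\equiv t^{2d}+1\pmod 3,\qquad D\equiv t^{2d}+2t^{d-1}\pmod 5 .
\]
Then $(t^d)^2-D\equiv-1\pmod3$ and $(t^{d+1}+1)^2-t^2D\equiv1\pmod5$; in
particular neither reduction is a square. By Theorem \ref{T.p} the set of gaps
is eventually periodic modulo $d$ and modulo $d+1$, hence modulo $1$. Its
complement is infinite, so it is finite: all but finitely many partial
quotients of $\sqrt D$ have degree $1$.
\end{example}
\end{small}

\end{document}
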